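\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate,tikz-cd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{subsection}

\let\nc\newcommand
\let\dmo\DeclareMathOperator
\dmo{\Spec}{Spec}\dmo{\Hom}{Hom}\dmo{\Pic}{Pic}\dmo{\im}{im}
\dmo{\Gal}{Gal}\dmo{\Lie}{Lie}\dmo{\Br}{Br}\dmo{\dv}{div}
\nc\cG{\mathcal G}\nc\cT{\mathcal T}\nc\cX{\mathcal X}\nc\cY{\mathcal Y}
\nc\cZ{\mathcal Z}\nc\cJ{\mathcal J}\nc\cL{\mathcal L}\nc\cO{\mathcal O}
\nc\cU{\mathcal U}\nc\cV{\mathcal V}\nc\R{\mathcal R}\nc\fm{\mathfrak m}
\nc\ZZ{\mathbb Z}\nc\XX{\mathbb X}
\nc\Gm{\mathbb G_{\mathrm m}}\nc\Ga{\mathbb G_{\mathrm a}}
\nc\red{\mathrm{red}}\nc\sn{\mathrm{sn}}\nc\sh{\mathrm{sh}}
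\nc\Gt{\widetilde\Gamma}\nc\Pt{\widetilde P}\nc\Xt{\widetilde X}

\title{N\'eron models of generalized Jacobians of arbitrary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jordan, Ribet and Scholl computed the N\'eron model of the generalized Jacobian of a smooth curve, with its character and component groups, under hypotheses on the modulus, the residue field and the multiplicities of a regular model. We remove all of these hypotheses, as well as smoothness: for a nonzero modulus, their description holds over every discrete valuation ring as soon as the N\'eron model exists. For the zero modulus on a smooth curve we determine the character group in general. We show that the component group is then not determined by any fixed infinitesimal neighbourhood of the special fibre.
\end{abstract}
\maketitle

\subsection*{Introduction}

Fix a discrete valuation ring $R$, with fraction field $F$ and with residue field $k$ of characteristic exponent $p$. A theorem of Raynaud \cite{Ray70} computes the N\'eron model $\cJ$ of the Jacobian $J$ of a smooth curve $X/F$ from a regular model $\cX$. Jordan, Ribet and Scholl \cite{JRS} have carried it over to generalized Jacobians $J_\fm$. Both theorems place restrictions on $\cX$ or on $k$. Our first purpose is to show that for a nonzero modulus no restriction is needed. Our second is to find out how much of this survives when the modulus is zero.

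We begin with what is proved in \cite{JRS}. N\'eron models are compatible with completion and strict henselisation, so in this introduction we may take $R$ complete and $k$ separably closed. Let $C$ be the set of components of the special fibre $\cX_s$. Let $d$ and $\delta$ be the greatest common divisors of their multiplicities in $\cX_s$ and in $\cX_s\otimes\bar k$ respectively. The standing assumptions of \cite{JRS} are that $X$ is smooth and geometrically connected, that $\fm\ne0$ is \'etale over $F$, and that $(\delta,p)=1$. Under them, the N\'eron model $\cJ_\fm$ of $J_\fm$ is the separated quotient of a Picard functor, and is an extension of $\cJ$ by the N\'eron model $\cT_\fm$ of a torus \cite[Theorem 1.16]{JRS}. Its component group is the homology of an explicit complex \cite[Theorem 1.19]{JRS}. The identity component of $\cJ_{\fm,s}$ is identified if also $d=1$, and the character group if moreover $k$ is perfect \cite[Corollary 1.18]{JRS}.

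Now let $X$ be any proper curve over $F$; it may be singular, reducible or nonreduced. Let $\fm\subset X$ be a finite subscheme on which no nonzero global function of $X$ vanishes. For reduced connected $X$ this says only that $\fm\neq0$. Suppose that $J_\fm$ has a N\'eron model (Corollary \ref{cor:exist} says when it does). Let $\cX$ be any regular model of the normalisation $\Xt$ of $X^\red$. Write $N$ for the set of non-regular points of $X^\red$ outside $\fm$, $I$ for the set of points of $\Xt$ above $\fm\cup N$, and $V$ for the set of connected components of $\cX$. With no further hypothesis, Theorem \ref{thm:main} gives the following.
\begin{enumerate}[i)]
\item $\cJ_\fm$ is the maximal separated quotient of a smooth group space, which classifies line bundles of degree zero on the model together with generic gluing data at the points of $I$.
\item $\cJ_\fm^0$ is the identity component of the space classifying line bundles with integral gluing data. For $X$ regular this is the rigidified Picard space of $\cX$.
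\item The character group $\XX(J_\fm)$ is the homology of an extended dual graph $\Gt_{\cX,\fm}$.
\item The component group $\Phi(J_\fm)$ is the homology of a complex
\[
\ZZ[C]\oplus\ZZ[N]\to\ZZ^C\oplus\ZZ^I\to\ZZ^V
\]
built from intersection numbers and ramification indices.
\end{enumerate}
Regularity of $\cX$ is no restriction on $X$, since such a model exists. For a normal model, ii) holds exactly when the singularities are rational (Corollary \ref{cor:normal}).

One would like the same statements for $\fm=0$, which is to say Raynaud's theorem with no hypotheses. This is false. For $X$ smooth and geometrically connected, we use i)--iv) to describe the failure.
\begin{enumerate}[i)]
\setcounter{enumi}{4}
\item The sequence $0\to\cT_\fm\to\cJ_\fm\to\cJ\to0$ is exact if and only if $\cX$ is cohomologically flat and every point of $J(F)$ comes from a line bundle on $X$ (Theorem \ref{thm:exact}).
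\item There is always an exact sequence
\[
0\to\XX(J)\to H_1(\Gt_\cX,\ZZ)\to\Gal(L/F)\to0,
\]
where $L$ is the largest abelian extension of $F$ contained in the completion of $F(X)$ along every component of $\cX_s$ (Theorem \ref{thm:char}).
\item Raynaud's formula for $\Phi(J)$ is correct up to groups killed by the $p$-part of $\delta$ (Proposition \ref{prop:bound}). For $p=3$ and $k$ imperfect, there are regular models which agree to arbitrarily high order and have different groups $\Phi(J)$ (Theorem \ref{thm:cubic}).
\end{enumerate}
Thus we do not compute the $p$-part of $\Phi(J)$ when $k$ is imperfect and $p\mid\delta$; by vii), no general formula of Raynaud's kind exists for it.

Section 1 contains the proof of i)--iv). In \cite{JRS} the N\'eron property of $\cJ_\fm$ is deduced from that of $\cT_\fm$ and $\cJ$, and v) shows that this route is closed in general. We verify the property directly. What makes this possible is that the normalised modulus rigidifies the Picard functor of any normal model, cohomologically flat or not (\S\ref{sec:picard}). Section 2 treats the zero modulus. It also extends iv) to $\Pic^0$ of an arbitrary curve when $k$ is perfect.

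The closest earlier work, apart from \cite{JRS}, is that of Overkamp. He describes N\'eron models by Picard functors of specially constructed pinched models: for curves with a push-out singularity \cite{Ove17}, for geometrically integral seminormal curves \cite{Ove21}, and for all seminormal curves when $k$ is algebraically closed \cite{Ove22}. These are forms of i). The reduction to seminormal curves in Lemma \ref{lem:sn} also follows his ideas. For related results on semi-factorial models see \cite{Pep13,Ore17}. Rigidifiers, and the use of regularity to extend line bundles, go back to Raynaud, and Lemma \ref{lem:rigid} is in the spirit of \cite[\S7]{Ray70}. Liu, Lorenzini and Raynaud proved that the rigidified $\Pic^0$ of a regular model is separated \cite[Proposition 3.2]{LLR04}. For pathologies of curves of genus one over imperfect residue fields, see \cite{LLR04,Lor}. The pushout of \S\ref{sec:main}, the graph and the complex are adapted from \cite{JRS}.

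\subsection*{Notation}

From now on $R$ is an arbitrary discrete valuation ring, with uniformiser $\varpi$. We put $S=\Spec R$, $s=\Spec k$ and $\bar s=\Spec\bar k$. A hat denotes completion, and $\sh$ denotes strict henselisation. Groups are commutative, and $\R$ is Weil restriction. A \emph{curve} is a proper scheme of pure dimension one over a field. N\'eron models are the lft-models of \cite{BLR90}. If $G$ has N\'eron model $\cG$, then $\Phi(G)=\pi_0(\cG_{\bar s})$, and $\XX(G)$ is the character group of the maximal torus of $\cG^0_{\bar s}$. Both are modules for $\Gal(k^{\mathrm{sep}}/k)$.

\section{N\'eron models for a nonzero modulus}

\subsection{Preliminaries}\label{sec:prelim}

We shall use the following standard facts.
\begin{itemize}
\item[(N1)] A smooth $F$-group of finite type has a N\'eron model if and only if it has no subgroup $\Ga$ over $\widehat F^{\sh}$. N\'eron models commute with the base changes $R\to\widehat R$ and $R\to R^\sh$. See \cite[10.2/2, 10.1/3]{BLR90}.
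\item[(N2)] Let $\Sigma$ be regular, and finite and flat over $S$. The N\'eron model $\cU$ of $\R_{\Sigma_F/F}\Gm$ is the Weil restriction of the N\'eron model of $\Gm$ over $\Sigma$. We have $\cU^0=\R_{\Sigma/S}\Gm$, and the valuations identify $\pi_0(\cU_{\bar s})$ with $\ZZ^{\Sigma(\bar k)}$. See \cite[10.1/4--5]{BLR90} and \cite[Proposition 1.4(a)]{JRS}; the proof of the latter does not use separability.
\item[(P1)] Let $Y$ be a curve over an algebraically closed field, and $\widetilde Y$ the normalisation of $Y^\red$. Then $\Pic_Y\to\Pic_{\widetilde Y}$ is surjective with smooth connected affine kernel \cite[\S9.2]{BLR90}. So the degrees on the components of $\widetilde Y$ identify $\pi_0(\Pic_Y)$ with $\ZZ^{\pi_0(\widetilde Y)}$.
\item[(P2)] A curve $Y/F$ can be pinched along a map $Z_1\to Z_2$ of finite $F$-schemes, where $Z_1\subset Y$ is closed. A line bundle on the result amounts to line bundles on $Y$ and $Z_2$ with an isomorphism over $Z_1$, and likewise after any base change from $F$ \cite[Th\'eor\`emes 2.2, 5.4]{Fer03}.
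\end{itemize}

\subsection{Curves with modulus and their models}\label{sec:models}

Let $X$ be a curve over $F$. A \emph{modulus} is a finite closed subscheme $\fm\subset X$. We call it \emph{rigidifying} if $\Gamma(X,\cO)\to\Gamma(\fm,\cO)$ is injective. In that case let $W$ be the curve obtained by pinching $\fm$ to a rational point $w_0$. Then $\Gamma(W,\cO)=F$, so by (P2) the scheme $\Pic_{W/F}$ classifies line bundles on $X$ trivialised along $\fm$. The generalized Jacobian is $J_\fm=\Pic^0_{W/F}$. For use in \S\ref{sec:comp} we also allow $\fm=0$ in this subsection, with $W=X$.

Let $\Xt$ be the normalisation of $X^\red$. Choose a finite reduced subscheme $Z\subset X\smallsetminus\fm$ such that $X^\red$ is regular outside $\fm\cup Z$. Let $\Sigma^\circ_F$ and $\Sigma'_F$ be the reduced inverse images in $\Xt$ of $\fm$ and $Z$. Pinching $\Sigma_F^\circ$ to $w_0$ and $\Sigma_F'$ to $Z$ turns $\Xt$ into a curve $W^\sn$, the seminormalisation of $W$. Put $J_\fm^\sn=\Pic^0_{W^\sn/F}$. If $X$ is regular and $\fm$ is reduced, we take $Z=\emptyset$, and then $W^\sn=W$.

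\begin{lem}\label{lem:sn}
The map $J_\fm\to J_\fm^\sn$ is surjective, with split unipotent kernel. It is therefore an isomorphism if $J_\fm$ has a N\'eron model.
\end{lem}

\begin{proof}
Quotients and extensions of split unipotent groups are split unipotent, so we may proceed in stages. A thickening of curves $Y_0\subset Y$ with square-zero ideal $\mathcal N$ gives an exact sequence
\[
H^1(Y,\mathcal N)\otimes\Ga\to\Pic_Y\to\Pic_{Y_0}\to0 .
\]
This deals with $W^\red\subset W$.

The map $W^\sn\to W^\red$ is finite, birational and bijective, with trivial residue extensions. Let $\Spec A'\to\Spec A$ be its restriction to the subschemes defined by the conductor. By (P2) there is an exact sequence
\[
\R_{A'/F}\Gm/\R_{A/F}\Gm\to\Pic_{W^\red}\to\Pic_{W^\sn}\to0 .
\]
As $A^\red=A'^{\,\red}$, the first term is a quotient of the split unipotent group $1+\mathrm{nil}(A')$. The last assertion follows from (N1).
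\end{proof}

A \emph{regular model} of $(X,\fm)$ is a regular proper flat $S$-scheme $\cX$ with generic fibre $\Xt$, subject to the condition that the normalisation $\Sigma=\Sigma^\circ\sqcup\Sigma'$ of $S$ in $\Sigma^\circ_F\sqcup\Sigma'_F$ be finite over $S$. \emph{Normal models} are defined in the same way. A regular model exists whenever $R$ is excellent \cite{Lip78}, so it always exists after completing $R$.

A regular model stays one over $R^\sh$ and over $\widehat R$. For the latter, note that the closed points of a proper $S$-scheme lie in the special fibre, where the completed local rings do not change.

Given a model, let $\cZ$ be the normalisation of $S$ in $Z$. It is finite over $S$, because $\Sigma'$ is. Set $\cY=\cX\sqcup\cZ$. We have morphisms
\[
g\colon\Sigma\to\cX\subset\cY,\qquad q\colon\Sigma'\to\cZ\subset\cY .
\]
For a function, line bundle or vertical divisor on $\cY$, or on a base change of $\cY$, we write $\partial=g^*-q^*$. Here the second term is omitted on $\Sigma^\circ$, and for line bundles the difference means $g^*\cL\otimes q^*\cL^{-1}$.

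\begin{lem}\label{lem:conn}
Let $\fm$ be rigidifying. If $\cY_1\subset\cY$ is open and closed, and $g^{-1}(\cY_1)=q^{-1}(\cY_1)$ as subsets of $\Sigma$, then $\cY_1=\emptyset$.
\end{lem}

\begin{proof}
The image of $\cY_{1,F}$ is an open and closed subset of the connected curve $W$, and it misses $w_0$.
\end{proof}

\subsection{The generalized Picard space}\label{sec:picard}

For the rest of Section 1 the modulus is rigidifying. In this subsection $\cX$ need only be a normal model.

\begin{lem}\label{lem:rigid}
Suppose that $R$ is Henselian, and let $\cV$ be a connected normal scheme, proper and flat over $S$. Let $R'$ be a discrete valuation ring, finite and flat over $R$, and let $\gamma\in\cV(R')$. Then $\gamma^*\colon\Gamma(\cV_s,\cO)\to R'/\varpi R'$ is injective.
\end{lem}

\begin{proof}
Let $\eta_j$ be the generic points of $\cV_s$, and $w_j$ the associated valuations, scaled so that $w_j(\varpi)=1$. Take $f\neq0$ in $\Gamma(\cV_s,\cO)$. Cover $\cV_s$ by affine opens $U\subset\cV$, and lift $f$ to $f_U\in\cO(U)$. The number $r_j=\min(w_j(f_U),1)$ does not depend on the choice of $U\ni\eta_j$. Put $r=\min_jr_j$. If $r=1$ then each $f_U$ is divisible by $\varpi$, by normality, and $f=0$. So $r=m/n<1$ for some integers $m\ge0$ and $n\ge1$.

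By normality again, $u_U=f_U^n/\varpi^m$ lies in $\cO(U)$. For $\eta_j\in U\cap U'$ we have
\[
w_j(f_U^n-f_{U'}^n)\ge1+(n-1)r>m .
\]
Hence the $u_U$ glue to a function $u$ on $\cV_s^\red$. It is nonzero at any $\eta_j$ with $r_j=r$. Since $R$ is Henselian, $\cV_s$ is connected, so $\Gamma(\cV_s^\red,\cO)$ is a field and $u$ vanishes nowhere.

Choose $U$ containing the image of $\gamma$. Then $(\gamma^*f_U)^n$ is a unit times $\varpi^m$. As $m<n$, we get $\gamma^*f_U\notin\varpi R'$.
\end{proof}

For an $S$-scheme $S'$, let $P(S')$ be the group of isomorphism classes of pairs $(\cL,\alpha)$, where $\cL$ is a line bundle on $\cY_{S'}$ and $\alpha$ is a trivialisation of $\partial\cL$ on $\Sigma_{S'}$. By (P2), $P_F=\Pic_{W^\sn/F}$. Let $K$ be the perfect complex defined by the triangle
\[
K\to R\Gamma(\cY,\cO)\xrightarrow{\partial}\Gamma(\Sigma,\cO)\to K[1].
\]
Its formation commutes with derived base change.

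\begin{prop}\label{prop:P}
The complex $K$ is quasi-isomorphic to a free module placed in degree $1$. Pairs $(\cL,\alpha)$ have no nontrivial automorphisms. The functor $P$ is a smooth algebraic space in groups over $S$, with Lie algebra $H^1(K)$.
\end{prop}

\begin{proof}
The complex $K\otimes^{\mathbf L}k$ has cohomology only in degrees $0$ and $1$. For the first assertion we must show that $H^0$ vanishes, and we may suppose that $R=R^\sh$. Let $f\in\Gamma(\cY_s,\cO)$ satisfy $\partial f=0$. Let $\cY_1$ be the union of those connected components of $\cY$ on whose special fibre $f$ is nonzero. By Lemma \ref{lem:rigid}, $g^{-1}(\cY_1)$ is the union of the components of $\Sigma$ on which $g^*f\ne0$, and similarly for $q$. So $g^{-1}(\cY_1)=q^{-1}(\cY_1)$, and $f=0$ by Lemma \ref{lem:conn}.

It follows that $H^0(K\otimes^{\mathbf L}A)=0$ for every $R$-algebra $A$. An automorphism of a pair over $A$ is a unit $u$ with $\partial(u-1)=0$, so $u=1$.

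The stack of line bundles on $\cY/S$ is algebraic and locally of finite presentation \cite[Tag 0D04]{Stacks}. It is smooth because $H^2(\cO)$ vanishes on the fibres. The stack of pairs is a torsor over it under $\R_{\Sigma/S}\Gm$, and so is also smooth and algebraic. Having no automorphisms, it is an algebraic space, and equals $P$. The Lie algebra is computed by identifying $1+\varepsilon\cO$ with $\cO$ on $\cY$ and on $\Sigma$.
\end{proof}

On the geometric special fibre, forgetting $\alpha$ gives an exact sequence
\begin{equation}\label{eq:fibre}
\R_{\Gamma(\cY_{\bar s},\cO)/\bar k}\Gm\to\R_{\Sigma_{\bar s}/\bar k}\Gm\to P_{\bar s}\to\Pic_{\cX_{\bar s}}\to0 .
\end{equation}
The second term is connected, so $P_{\bar s}$ and $\Pic_{\cX_{\bar s}}$ have the same component group. The same holds on the geometric generic fibre.

Let $\cX\to S_1\to S$ be the Stein factorisation; both maps are flat. The degree of $\cL$ on the fibres of $\cX_{S'}\to S_1\times_SS'$ is locally constant. Requiring it to vanish identically therefore defines an open and closed subgroup $P'\subset P$. Since $\Xt$ is normal, its geometric connected components are irreducible, and so $P'_F=J_\fm^\sn$ by (P1). Removing from $P'$ the non-identity components of its special fibre gives an open subgroup $P^0$ with connected fibres.

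\subsection{Graphs and character groups}\label{sec:graph}

Let $C$ and $V$ be the sets of irreducible and of connected components of $\cX_{\bar s}$. Put $I=\Sigma(\bar k)$ and $N=\cZ(\bar k)$. Let $\widetilde Y$ be the normalisation of $\cX_{\bar s}^\red$. Let $A$ consist of the singular points of $\cX_{\bar s}^\red$ together with $g(I)$.

The graph $\Gt_\cX$ has vertex set $A\sqcup C$. It has one edge for each point of $\widetilde Y$ above $A$, joining the image of that point to the component which contains it. To obtain $\Gt_{\cX,\fm}$, adjoin
\begin{itemize}
\item the vertices $N$, and one further vertex $v_0$;
\item for each $i\in\Sigma^\circ(\bar k)$, an edge from $v_0$ to $g(i)$;
\item for each $i\in\Sigma'(\bar k)$, an edge from $q(i)$ to $g(i)$.
\end{itemize}
If $Z=\emptyset$, contracting the edges of $\Gt_\cX$ at the nonsingular points of $A$ gives the extended graphs of \cite{JRS}. This does not affect homology.

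\begin{prop}\label{prop:graph}
The character group of the maximal torus of $P^0_{\bar s}$ is canonically $H_1(\Gt_{\cX,\fm},\ZZ)$.
\end{prop}

\begin{proof}
Let $G\subset P_{\bar s}$ and $G_1\subset\Pic_{\cX_{\bar s}}$ be the kernels of pullback to $\widetilde Y$. By (P1) and \eqref{eq:fibre}, $G$ is smooth, connected and affine, and $P^0_{\bar s}/G$ is an abelian variety. So we need to compute $\Hom(G,\Gm)$.

Given a point $(\cL,\alpha)$ of $G$, trivialise $\cL$ on the components of $\widetilde Y$ and at the points of $A\sqcup N$. Comparing these trivialisations along the edges, by means of $\alpha$ for the edges in $I$, gives a well-defined class in $H^1(\Gt_{\cX,\fm},\Gm)$. We obtain a commutative diagram with exact rows
\[
\begin{tikzcd}[column sep=small]
\R_{\Gamma(\cY_{\bar s},\cO)/\bar k}\Gm\arrow[r]\arrow[d]&\R_{\Sigma_{\bar s}/\bar k}\Gm\arrow[r]\arrow[d]&G\arrow[r]\arrow[d]&G_1\arrow[r]\arrow[d]&0\\
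\Gm^{V\sqcup N}\arrow[r]&\Gm^I\arrow[r]&H^1(\Gt_{\cX,\fm},\Gm)\arrow[r]&H^1(\Gt_\cX,\Gm)\arrow[r]&0 .
\end{tikzcd}
\]
The first two vertical maps are surjective with unipotent kernel. So is the fourth, by the classical description of $G_1$ (\cite[\S9.2]{BLR90}, \cite[\S1.2]{JRS}). The functor $\Hom(-,\Gm)$ is exact on affine algebraic groups over $\bar k$. By the five lemma, the third vertical map induces an isomorphism on characters.
\end{proof}

\subsection{The N\'eron model of $J_\fm$}\label{sec:main}

Let $\cX$ now be a regular model. The group of divisors on $\cY\otimes R^\sh$ supported in the special fibre is $\ZZ[C]\oplus\ZZ[N]$. The group of divisors on $\Sigma\otimes R^\sh$ is $\ZZ^I$. For $j\in C$, let $\delta_j$ be the multiplicity of $j$ in $\cX_{\bar s}$, and let $\deg_j$ be the degree on the corresponding component of $\widetilde Y$. Consider the complex of Galois modules
\begin{equation}\label{eq:complex}
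\ZZ[C]\oplus\ZZ[N]\xrightarrow{(a,h)}\ZZ^C\oplus\ZZ^I\xrightarrow{b\oplus0}\ZZ^V ,
\end{equation}
in which
\[
a(D)=(\deg_j\cO(D))_{j\in C},\qquad h(D)=\partial D,\qquad b(m)=\Bigl(\sum_{j\subset v}\delta_jm_j\Bigr)_{v\in V}.
\]

\begin{lem}\label{lem:inj}
The map $(a,h)$ is injective.
\end{lem}

\begin{proof}
We may take $R=R^\sh$. Suppose that $a(D)=0$. Then on each connected component of $\cY$ we have $D=r\dv(\varpi)$ with $r$ rational. This is clear on $\cZ$, and on $\cX$ it is Zariski's lemma \cite[Theorem 9.1.23]{Liu02}. View $r$ as a locally constant function on $\cY$. If $h(D)=0$ as well, then $r\circ g=r\circ q$ on $\Sigma'$ and $r\circ g=0$ on $\Sigma^\circ$. Now apply Lemma \ref{lem:conn} to the locus where $r\ne0$.
\end{proof}

Let $\cU$ be as in (N2). The group $\cU^0$ maps to $P$ by $u\mapsto(\cO,u)$. Form the quotients by its antidiagonal action:
\[
\Pt=(P\times\cU)/\cU^0,\qquad \Pt'=(P'\times\cU)/\cU^0 .
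\]
The action is free, so $\Pt$ is a smooth algebraic space in groups. It contains $\Pt'$ as an open and closed subgroup. It contains $P$ as an open subgroup with the same generic fibre. By (N2), (P1) and \eqref{eq:fibre},
\begin{equation}\label{eq:pi0}
\pi_0(\Pt_{\bar s})=\ZZ^C\oplus\ZZ^I,\qquad\pi_0(\Pt'_{\bar s})=\ker(b)\oplus\ZZ^I .
\end{equation}
For the second equality, represent a component of $P_{\bar s}$ by a point $(\cL,\alpha)\in P(R^\sh)$. This point lies in $P'$ if and only if its generic fibre does. That means that $\cL$ has total degree zero on each connected component of $\cX\otimes R^\sh$, and these degrees are computed by $b$.

\begin{lem}\label{lem:points}
For $S'$ smooth over $S$, the group $\Pt(S')$ consists of the isomorphism classes of pairs $(\cL,\beta)$, where $\cL$ is a line bundle on $\cY_{S'}$ and $\beta$ trivialises $\partial\cL$ on the generic fibre of $\Sigma_{S'}$.
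\end{lem}

\begin{proof}
An automorphism of such a pair is trivial on the generic fibre by Proposition \ref{prop:P}, and hence is trivial. So the isomorphism classes form an \'etale sheaf on smooth $S$-schemes. Since $\cU(S')=\Gamma(\Sigma_{S'_F},\cO)^\times$, this sheaf receives a map from $P\times\cU$, given by $((\cL,\alpha),u)\mapsto(\cL,u\alpha)$. The kernel is the antidiagonal $\cU^0$. The map is locally surjective, because $\Sigma_{S'}$ is finite over $S'$ and so $\partial\cL$ is trivial locally on $S'$.
\end{proof}

Over $R^\sh$, the class of $(\cL,\beta)$ in \eqref{eq:pi0} is $((\deg_j\cL)_j,\dv\beta)$.

Let $E=s_*(\ZZ[C]\oplus\ZZ[N])$, an \'etale algebraic space in groups over $S$ with trivial generic fibre. For $S'$ smooth over $S$, the group $E(S')$ is the group of divisors on $\cY_{S'}$ supported in the special fibre. Indeed, over $R^\sh$ the prime divisors in question are the products of a reduced component of $\cY_s$ with a connected component of $S'_s$, and the general case follows by Galois descent. So $D\mapsto(\cO(D),1)$ defines a homomorphism $E\to\Pt$. It is trivial on the generic fibre, and therefore lands in $\Pt'$. On component groups it induces $(a,h)$.

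\begin{thm}\label{thm:main}
Let $R$ be any discrete valuation ring, $X$ any curve over $F$, $\fm$ a rigidifying modulus, and $\cX$ a regular model of $(X,\fm)$. Then $J_\fm^\sn$ has a N\'eron model $\cJ_\fm$. It is the N\'eron model of $J_\fm$ whenever $J_\fm$ has one. Moreover:
\begin{enumerate}[\upshape(a)]
\item $E$ is the closure of the zero section in $\Pt'$, and $\cJ_\fm=\Pt'/E$.
\item The map $P^0\to\cJ_\fm^0$ is an isomorphism. In particular $\Lie\cJ_\fm=H^1(K)$.
\item The character group of $\cJ_\fm$ is $H_1(\Gt_{\cX,\fm},\ZZ)$.
\item The component group of $\cJ_\fm$ is the homology of \eqref{eq:complex} at its middle term.
\end{enumerate}
The isomorphisms in \textup{(c)} and \textup{(d)} are canonical and Galois equivariant.
\end{thm}

\begin{proof}
Put $F'=\widehat F^\sh$. A morphism $\mathbb A^1_{F'}\to P$ is a pair $(\cL,\alpha)$ on $\cY_{F'}\times\mathbb A^1$. As $\cY_{F'}$ is regular, $\cL$ is pulled back from $\cY_{F'}$. As $\Sigma_{F'}$ is reduced, $\alpha$ is then constant too. So $J_\fm^\sn\otimes F'$ contains no $\Ga$, and $\cJ_\fm$ exists by (N1). The assertion about $J_\fm$ is Lemma \ref{lem:sn}.

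(a) The kernel of $E\to\Pt'$ is unramified over $S$. By Lemma \ref{lem:inj} it has no nonzero geometric points, so it is zero. Hence $\Pt'/E$ is a smooth algebraic space, and $\Pt'\to\Pt'/E$ is \'etale and surjective.

Let $S'$ be smooth and of finite type over $S$. We claim that
\begin{equation}\label{eq:ner}
0\to E(S')\to\Pt'(S')\to J_\fm^\sn(S'_F)\to0
\end{equation}
is exact. No sheafification enters the definition of $P$. So a point of $J^\sn_\fm(S'_F)=P'(S'_F)$ is an actual pair $(\cL_F,\beta)$. Since $\cY_{S'}$ is regular, $\cL_F$ extends to it. By Lemma \ref{lem:points} we get a point of $\Pt(S')$, and it lies in the open and closed subgroup $\Pt'$ because $S'_F$ is dense in $S'$. This proves surjectivity. If $(\cL,\beta)$ is trivial on the generic fibre, the trivialisation is a rational section of $\cL$ whose divisor $D$ is vertical. It identifies $(\cL,\beta)$ with $(\cO(D),1)$. This proves the claim.

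By \eqref{eq:ner}, the spaces $\Pt'/E$ and $\cJ_\fm$ define the same \'etale sheaf on smooth $S$-schemes. A smooth algebraic space is the quotient of a smooth scheme by an \'etale equivalence relation, so it is determined by this sheaf. Thus $\Pt'/E=\cJ_\fm$. As $\cJ_\fm$ is separated, $E$ is closed in $\Pt'$. Being flat with trivial generic fibre, it is the closure of the zero section.

(b) By Lemma \ref{lem:inj}, $E\cap P^0=0$. So $P^0\to\cJ_\fm$ is an \'etale monomorphism, that is, an open immersion. Its image is an open subgroup with connected fibres, and so equals $\cJ_\fm^0$.

(c) This follows from (b) and Proposition \ref{prop:graph}.

(d) By (a), the component group is the cokernel of $E(\bar k)\to\pi_0(\Pt'_{\bar s})$. Now use \eqref{eq:pi0}.
\end{proof}

\begin{rem}
Suppose that $X$ is smooth and geometrically connected. The map $(a,h)$ takes $\dv(\varpi)$ to $(0,e)$, where $e\in\ZZ^I$ is the vector of ramification indices of $\Sigma$. So \eqref{eq:complex} has the same middle homology as the complex $\ZZ[C]\to\ZZ^C\oplus\ZZ^I/e\ZZ\to\ZZ$ of \cite[Theorem 1.19]{JRS}. The group $P_\fm$ of that paper is the quotient of $\Pt$ by the subgroup of $E$ generated by $\dv(\varpi)$.
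\end{rem}

\begin{cor}\label{cor:exist}
The group $J_\fm$ has a N\'eron model if and only if the map of Lemma \textup{\ref{lem:sn}}, formed for the pair $(X\otimes\widehat F,\fm\otimes\widehat F)$, is an isomorphism. If $X\otimes\widehat F$ is regular, this holds if and only if $\fm\otimes\widehat F$ is reduced.
\end{cor}

\begin{proof}
By (N1) we may take $R$ complete. A regular model then exists, and the first statement follows from the theorem and Lemma \ref{lem:sn}. The second follows from the formula $\dim J_\fm=\deg\fm-\chi(\cO_X)$.
\end{proof}

\subsection{Normal models}

Let $\pi\colon\cX\to\cX_0$ be a morphism from a regular model of $(X,\fm)$ to a normal one. Let $P_0$ and $K_0$ be the objects attached to $\cX_0$ in \S\ref{sec:picard}.

\begin{cor}\label{cor:normal}
The map $\pi^*\colon P_0^0\to P^0=\cJ_\fm^0$ is an isomorphism if and only if $R^1\pi_*\cO_\cX=0$.
\end{cor}

\begin{proof}
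We have $\pi_*\cO_\cX=\cO_{\cX_0}$, the sheaf $R^1\pi_*\cO_\cX$ has finite support, and $H^2(K_0)=0$. So there is an exact sequence
\[
0\to H^1(K_0)\to H^1(K)\to\Gamma(\cX_0,R^1\pi_*\cO_\cX)\to0 .
\]
By Proposition \ref{prop:P}, $\pi^*$ is therefore \'etale if and only if $R^1\pi_*\cO_\cX=0$. In that case its kernel is \'etale over $S$, with trivial generic fibre. The kernel has no nonzero point over $R^\sh$, because $\pi_*\pi^*\cL=\cL$. So $\pi^*$ is an open immersion of groups with connected fibres, and hence an isomorphism.
\end{proof}

\section{The zero modulus}

\subsection{Exactness}\label{sec:exact}

In this section $R$ is complete and $k$ is separably closed, which by (N1) costs nothing. Except in Proposition \ref{prop:perfect}, $X$ is smooth and geometrically connected. Let $\cX$ be a regular model, and let $d$, $\delta$, $J$, $\cJ$ be as in the introduction. Write $\delta^{(p)}$ for the $p$-part of $\delta$. Raynaud's group
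\[
\Phi_\cX=\ker(b)/\im(a)
\]
is finite, by Zariski's lemma.

Let $\fm\ne0$ be a reduced modulus. The kernel of $J_\fm\to J$ is $T_\fm=(\R_{\fm/F}\Gm)/\Gm$. Its N\'eron model $\cT_\fm$ is the quotient of $\cU$ by the N\'eron model of $\Gm$ (\cite[Corollary 1.2]{JRS}, \cite[Lemma 2.8]{Ove21}). So $\cT_\fm^0=\cU^0/\Gm$ and $\Phi(T_\fm)=\ZZ^I/e\ZZ$.

The image of $J_\fm(F)$ in $J(F)$ is the group $\Pic^0(X)$ of line bundles of degree zero. The quotient $J(F)/\Pic^0(X)$ embeds in $\ker(\Br F\to\Br X)$, which is killed by the degree of any divisor on $X$. There is a divisor of degree $\delta$, since $P(R)\to\ZZ^C$ is surjective. Finally, the Brauer group of a strictly Henselian discretely valued field is $p$-primary, and it vanishes when the residue field is perfect. Hence
\begin{equation}\label{eq:brauer}
\delta^{(p)}J(F)\subset\Pic^0(X).
\end{equation}

\begin{thm}\label{thm:exact}\mbox{}
\begin{enumerate}[\upshape(a)]
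\item There is an exact sequence $0\to\ZZ/d\ZZ\to\Phi(T_\fm)\to\Phi(J_\fm)\to\Phi_\cX\to0$.
\item The map $\cT_\fm\to\cJ_\fm$ is a closed immersion if and only if $\Gamma(\cX_s,\cO)=k$.
\item The sequence $0\to\cT_\fm\to\cJ_\fm\to\cJ\to0$ is exact if and only if $\Gamma(\cX_s,\cO)=k$ and $\Pic^0(X)=J(F)$. In particular, its exactness does not depend on $\fm$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Theorem \ref{thm:main}(d), the middle map has cokernel $\Phi_\cX$ and kernel $h(\ker a)/e\ZZ$. The group $\ker a$ is generated by $\dv(\varpi)/d$, whose image under $h$ is $e/d$.

(b) By Theorem \ref{thm:main}(b), Proposition \ref{prop:P} and \eqref{eq:fibre}, the kernel of $\cT^0_{\fm,s}\to\cJ^0_{\fm,s}$ has dimension $\dim_k\Gamma(\cX_s,\cO)-1$. This gives one implication.

Conversely, let $\Gamma(\cX_s,\cO)=k$, so that $\cX/S$ is cohomologically flat. Then $\Pic_{\cX/S}$ is a smooth algebraic space in which the closure of the zero section is \'etale. The quotient $Q$ of its degree zero part by this closure is a smooth separated group scheme \cite[(5.2), (3.3.1)]{Ray70}. The forgetful map $\Pt'\to Q$ is smooth and surjective. It kills $E$, since $Q$ is separated. So we get a smooth surjection $\cJ_\fm\to Q$. Its kernel is a smooth closed subgroup of a N\'eron model, and hence is the N\'eron model of its generic fibre $T_\fm$.

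(c) By (b) we may assume that $\Gamma(\cX_s,\cO)=k$, and we must decide when $Q=\cJ$. By (a), $Q$ is of finite type. So $Q=\cJ$ if and only if $Q(R)=J(F)$ \cite[7.1/1]{BLR90}. Since $\cJ_\fm\to Q$ is smooth and surjective, $Q(R)$ is the image of $\cJ_\fm(R)=J_\fm(F)$, which is $\Pic^0(X)$.
\end{proof}

By (a), the quotient of $\Pic^0(X)$ by the image of $\cJ_\fm^0(R)$ is $\Phi_\cX$. We write $\lambda\colon\Pic^0(X)\to\Phi_\cX$ for the quotient map.

\subsection{Character groups}

For $j\in C$, let $F_j$ be the completion of the function field of $X$ along the component $j$. Let $L$ be the largest abelian extension of $F$ which has an $F$-embedding in every $F_j$.

\begin{thm}\label{thm:char}
The extension $L/F$ is finite, and there is an exact sequence
\[
0\to\XX(J)\to H_1(\Gt_\cX,\ZZ)\to\Gal(L/F)\to0 .
\]
\end{thm}

\begin{proof}
Take for $\fm$ a single closed point. Then $I$ has one element. By Theorem \ref{thm:main}(c), the maximal torus $\Theta$ of $\cJ^0_{\fm,\bar s}$ has character group $H_1(\Gt_\cX,\ZZ)$.

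By \eqref{eq:brauer}, multiplication by $\delta\cdot\#\Phi_\cX$ takes $J(F)$ into the image of $\cJ_\fm^0(R)$. The reductions of $R$-points are dense in $\cJ^0_s$. So the cokernel of $\cJ^0_{\fm,\bar s}\to\cJ^0_{\bar s}$ is killed by the same integer, and the image contains the maximal torus of $\cJ^0_{\bar s}$. A surjection of smooth connected groups maps the maximal torus onto the maximal torus. Hence $\XX(J)\to H_1(\Gt_\cX,\ZZ)$ is injective. Let $\Lambda$ be its cokernel. For $n\ge1$, the group $\Hom(\Lambda,\ZZ/n)$ consists of those
\[
y\in H^1(\Gt_\cX,\ZZ/n)=\Hom(\mu_n,\Theta)
\]
whose composite with $\Theta\to\cJ_{\bar s}$ is zero.

We next interpret $y$ as a torsor. By proper base change, $H^1(\cX_{\bar s},\ZZ/n)=H^1(\cX,\ZZ/n)$. This group injects into $H^1(X,\ZZ/n)$, since $\cX$ is normal. Its subgroup $H^1(\Gt_\cX,\ZZ/n)$ consists of the torsors which are trivial on $\widetilde Y$, or equivalently at the generic points of $\cX_s$. By Zariski--Nagata purity, a torsor on $X$ which splits over every $F_j$ extends to $\cX$. Therefore
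\begin{equation}\label{eq:split}
H^1(\Gt_\cX,\ZZ/n)=\ker\Bigl(H^1(X,\ZZ/n)\to\prod_{j\in C}H^1(F_j,\ZZ/n)\Bigr).
\end{equation}

The torsor on $\cX$ given by $y$ is trivial on the strictly Henselian scheme $\Sigma$. Choose a trivialisation, and push out by the tautological character of $\ZZ/n$ over $\mu_{n,S}$. This gives a homomorphism $\mu_{n,S}\to P$. It lands in $P^0=\cJ^0_\fm$, because the fibres of $P$ have torsion-free component groups. By the construction in Proposition \ref{prop:graph}, its geometric special fibre is $y\colon\mu_n\to\Theta$.

Consider the composite $\phi_y\colon\mu_{n,S}\to\cJ$. The kernel of a homomorphism from $\mu_{n,S}$ to a separated group scheme of finite type is of multiplicative type, and so is flat \cite[IX, 6.8]{SGA3}. Thus $\phi_y$ vanishes on the special fibre if and only if it vanishes on the generic fibre. The same pushout construction gives an isomorphism $H^1(X_{\bar F},\ZZ/n)\simeq\Hom(\mu_n,J_{\bar F})$, also when $p\mid n$ \cite[(6.2.1)]{Ray70}. So $\phi_y$ vanishes if and only if $y$ dies on $X_{\bar F}$, that is, if and only if $y$ lies in $H^1(F,\ZZ/n)\subset H^1(X,\ZZ/n)$. With \eqref{eq:split} this gives
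\[
\Hom(\Lambda,\ZZ/n)=\Hom(\Gal(L/F),\ZZ/n),
\]
compatibly in $n$. All of these classes are trivial on $\Sigma$, so $L$ embeds in the residue field of $\fm$ and is finite over $F$. As $\Lambda$ is finitely generated, $\Lambda\simeq\Gal(L/F)$.
\end{proof}

\begin{exam}
Let $k$ be algebraically closed, and let $L'/F$ be cyclic of degree $m>1$, possibly wildly ramified. Twist the Tate curve $\Gm/\varpi^{m\ZZ}$ by letting a generator of $\Gal(L'/F)$ act through translation by $\varpi$. The special fibre of the minimal regular model over $L'$ is an $m^2$-gon, which the twisted action rotates freely. The quotient is a regular model of the twist $X$, and the covering splits at the generic points of its special fibre. So $L\supset L'$. Equality holds because $X(L')\ne\emptyset$. Hence $\XX(J)$ has index $m$ in $H_1(\Gt_\cX,\ZZ)$.
\end{exam}

\subsection{Component groups}\label{sec:comp}

Over a perfect residue field, Theorem \ref{thm:main}(d) extends to the zero modulus on any curve. For smooth curves this is Raynaud's formula.

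\begin{prop}\label{prop:perfect}
Let $k$ be algebraically closed, and let $X$ be any curve for which $J=\Pic^0_{X/F}$ has a N\'eron model $\cJ$. Then $\Phi(J)$ is the middle homology of the complex \eqref{eq:complex} formed with $\fm=0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:sn} we may replace $X$ by its seminormalisation, keeping the same $Z$. Choose a reduced modulus $\fm$, disjoint from $Z$, which meets every connected component. Then $J_\fm=J_\fm^\sn$. Since $\Br\Gamma(X,\cO)=0$, the map $J_\fm(F)\to J(F)$ is surjective. Its kernel is the image of $\Gamma(\fm,\cO)^\times$.

We use \cite[9.6/2]{BLR90}. It states that over such an $R$, if a homomorphism of smooth groups $\cG\to\mathcal H$ is surjective on $R$-points and $\cG(R)/\cG^0(R)$ is finitely generated, then $\cG^0(R)\to\mathcal H^0(R)$ is surjective. Applied to $\cJ_\fm\to\cJ$, it shows that $\Phi(J)$ is the quotient of $\Phi(J_\fm)$ by the image of $\ZZ^{\Sigma^\circ(k)}$. Now apply Theorem \ref{thm:main}(d).
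\end{proof}

We return to smooth $X$ and separably closed $k$.

\begin{prop}\label{prop:bound}
The kernel and cokernel of the natural map $\Phi_\cX\to\Phi(J)$ are killed by $\delta^{(p)}$.
\end{prop}

\begin{proof}
For the cokernel this is \eqref{eq:brauer}. For the kernel it is enough to prove that $\lambda(\delta^{(p)}x)=0$ for all $x\in\cJ^0(R)$.

Let $R'$ be the strict henselisation of the local ring of $\cJ^0$ at the generic point of $\cJ^0_s$, and $F'$ its fraction field. The argument for \eqref{eq:brauer} applies over $F'$. So $\delta^{(p)}$ times the tautological point of $J(F')$ lifts to $J_\fm(F')=\cJ_\fm(R')$. Spreading out, we find an \'etale map $U\to\cJ^0$, with $U_s$ connected and nonempty, on which multiplication by $\delta^{(p)}$ lifts to a map $U\to\cJ_\fm$.

The image of $U_s$ lies in a single component of $\cJ_{\fm,s}$. So $\lambda(\delta^{(p)}x)$ takes the same value at all $x\in\cJ^0(R)$ which reduce into the dense open image of $U_s$. Every element of $\cJ^0(R)$ is a difference of two such points.
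\end{proof}

The remaining discrepancy cannot be read off from the special fibre. Suppose that $k$ has characteristic $3$ and contains an element $c$ which is not a cube. Let $R=k[[\varpi]]$. For $n\ge2$ define $\cX_n\subset\mathbb P^2_R$ by
\begin{equation}\label{eq:cubic}
x^3+cy^3+c^2(1+\varpi)z^3+\varpi^nxyz=0 .
\end{equation}

\begin{thm}\label{thm:cubic}
The scheme $\cX_n$ is regular and cohomologically flat, with integral special fibre. Its generic fibre is a smooth curve of genus one, whose Jacobian $J_n$ satisfies
\[
\Phi(J_n)\simeq\begin{cases}0&\text{if $n$ is even,}\\ \ZZ/3\ZZ&\text{if $n$ is odd.}\end{cases}
\]
In particular, $\cX_n$ and $\cX_{n+1}$ coincide modulo $\varpi^n$, but $\Phi(J_n)\not\simeq\Phi(J_{n+1})$.
\end{thm}

\begin{proof}
Plane curves are cohomologically flat. Modulo $\varpi$, the equation is the cube of the linear form $x+c^{1/3}y+c^{2/3}z$, which is not defined over $k$. So the special fibre is integral.

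Choose a derivation of $k$ taking $c$ to $1$. Apply it, and also $\partial/\partial\varpi$, to the coefficients of \eqref{eq:cubic}. Modulo $\varpi$ the results are $y^3+2cz^3$ and $c^2z^3$. At a non-regular point of the special fibre both would vanish, forcing $x=y=z=0$. So $\cX_n$ is regular.

Put $t=\varpi^n$. Over the perfect closure of $F$, let $\gamma^3=c^3(1+\varpi)$ and $\mu=t/\gamma$. Rescaling $y$ and $z$ turns \eqref{eq:cubic} into $x^3+y^3+z^3+\mu xyz=0$. With $x=1$, $u=y+z$ and $v=y-z$, this reads $\mu v^2=u^3+\mu u^2+1$. In the coordinates $\xi=\gamma^2\mu u$ and $\eta=\gamma^3\mu^2v$ it becomes
\[
\eta^2=\xi^3+t^2\xi^2+c^3t^3(1+\varpi).
\]
This equation is defined over $F$ and has nonzero discriminant, so the generic fibre of $\cX_n$ is smooth. The scheme of isomorphisms between two elliptic curves is unramified, so isomorphisms descend through purely inseparable extensions. Hence the equation defines $J_n$.

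Replacing $\xi$ by $\xi-ct$ gives
\[
\eta^2=\xi^3+t^2\xi^2+ct^3\xi+(c^2t^4+c^3t^3\varpi).
\]
Now divide each Weierstrass coefficient $a_i$ by $\varpi^{i\lfloor n/2\rfloor}$. The valuations of $(a_2,a_4,a_6)$ become $(n,n,1)$ for even $n$, and $(n+1,n+2,4)$ for odd $n$. By Tate's algorithm \cite{Tat75} over $\bar k[[\varpi]]$, the new equation is minimal, of type $\mathrm{II}$ and $\mathrm{IV}^*$ respectively. The component groups over that ring are $0$ and $\ZZ/3\ZZ$.

The equation is then minimal over $R$ too. So $\Phi(J_n)$ is the quotient of $J_n(F)$ by the points with nonsingular reduction \cite[Theorem 10.2.14]{Liu02}, and it injects into the component group over $\bar k[[\varpi]]$. This settles the even case. For odd $n$, the coefficient $a_6$ is a square in $R$, and the point $(0,\sqrt{a_6})$ has singular reduction. So $\Phi(J_n)\ne0$.
\end{proof}

\begin{rem}
(i) Here $d=1$, $\delta=3$ and $\Phi_{\cX_n}=0$. For odd $n$, the bound on the cokernel in Proposition \ref{prop:bound} is therefore attained. For such $n$, the map $\cJ_\fm\to\cJ$ is not surjective for any reduced $\fm\neq0$, so the second condition in Theorem \ref{thm:exact}(c) does not follow from the first.

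(ii) Deleting the last term of \eqref{eq:cubic} still gives a regular scheme. Its generic fibre $X$ is regular but not geometrically reduced. By the formulae of \cite{ARVT05}, $\Pic^0_{X/F}$ is the smooth locus of $\eta^2=\xi^3$, which is $\Ga$. So the Jacobian of $X$ has no N\'eron model at all, whereas Theorem \ref{thm:main} describes that of $J_\fm$ for every reduced $\fm\ne0$.
\end{rem}

\end{document}
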